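\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}

\begin{document}

\title{Constrained Optimal Stopping, Effort and Compensation:\\ a Short Verification Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Poisson optimal stopping problem an asset can be sold only when an offer arrives. Hobson and Zeng (Constrained optimal stopping, liquidity and effort, Stochastic Processes and their Applications, 150, 819--843, 2022) let the seller control the arrival rate, at a cost, and proved that an increasing, convex solution of linear growth of the associated differential equation is the value function. In this article we give a short proof of their theorem. Adding It\^o's formula to the compensation formula shows that the value of any strategy falls short of the solution by three non-negative terms: the losses from searching at the wrong rate, from declining good offers and from accepting a bad one. The natural strategy makes all three zero. No convexity or monotonicity is needed, of the cost or of the solution. The compensation formula also yields their companion theorem on concave costs.
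\end{abstract}

\section{Introduction}
\label{sec:intro}

The owner of an illiquid asset has two decisions to make: how hard to look for buyers, and which offer to take. If offers come at the event times of a Poisson process of fixed rate, only the second decision is left. This problem was solved by Dupuis and Wang~\cite{DW} for a call on exponential Brownian motion, and studied by Lempa~\cite{Lempa} for more general diffusions. Liang~\cite{Liang} relates it to penalised backward stochastic differential equations, and Hobson~\cite{Hobson} allows the rate to be a given function of the price. Recently Lange and Ralph~\cite{LR} have treated constant rates for general Hunt processes, by means of a resolvent fixed point, truncation after $n$ arrivals and policy improvement.

Hobson and Zeng~\cite{HZ} include both decisions. Their agent chooses the rate $\Lambda_t$ of offers from a set $I$, pays $C(\Lambda_t)$ per unit time, and receives $g(X_\tau)$ on accepting an offer at time $\tau$. Their main result, \cite[Theorems~1 and~2]{HZ}, identifies the value function with a solution $G$ of a non-linear differential equation. The proof, which is modelled on that of Dupuis and Wang, is the only one we know of for this result. It first obtains an inequality up to the first offer, by weighting with the probability that no offer has arrived. This inequality is applied conditionally between successive offers to build a uniformly integrable supermartingale in discrete time. Equality is then shown for convex $C$ on $I=[0,\infty)$, where the first offer is always accepted. Finally, the general case is reduced to this one by convexifying and extending $C$, and by transferring the optimal strategy back from the auxiliary problem.

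In this article we replace these stages by one identity. The idea is to credit the agent with the surplus $(g-G)_+$ of \emph{every} offer received up to the sale, whether or not it is accepted. The expected total credit is a time integral, and it cancels against a term in It\^o's formula for $G$. We never condition on an offer time, so there is no discrete-time problem. Declined offers are handled directly, so there is no auxiliary problem and no convexification. The complete proof consists of Lemma~\ref{lem:min}, Proposition~\ref{prop:loss} and Theorem~\ref{thm:main} below.

The model, the equation and the form of the optimal strategy are due to Hobson and Zeng, and our tools are standard. The use of compensators to verify an optimal intensity is classical, see Br\'emaud~\cite[Chapter~VII]{Bremaud}. It\^o's formula is also commonly combined with a compensated Poisson process when the state can be moved at Poisson times, see Wang~\cite{Wang}, P\'erez and Yamazaki~\cite{PY} and Saarinen~\cite{Saarinen}; these arguments are the closest in method to ours. For constant-rate stopping, Lange and Ralph~\cite[Lemma~5]{LR} sum $|g|$ over the arrival times to obtain an a priori bound on the value. Our contribution is to observe that compensation, applied to the surplus, settles the choice of rate and the choice of offer together.

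\section{The set-up}
\label{sec:setup}

Let $(\Omega,\sF,\F,\Prob)$ satisfy the usual conditions and carry an $\F$-Brownian motion $W$. The price $X$ and its generator are given by
\[ dX_t=\sigma X_t\,dW_t+\mu X_t\,dt,\quad X_0=x>0,\qquad\quad \sL f(x)=\tfrac12\sigma^2x^2f''(x)+\mu xf'(x), \]
where $\sigma>0$. The discount rate $\beta$ is positive and exceeds $\mu$. A function $f$ on $(0,\infty)$ has \emph{linear growth} if $|f(x)|/(1+x)$ is bounded. The payoff $g$ is a Borel function of linear growth. The set of rates $I\subseteq[0,\infty)$ is closed, and the cost $C:I\to(-\infty,\infty]$ is Borel, bounded below and not identically infinite.

To generate offers we take, as in \cite{Hobson}, a unit-rate $\F$-Poisson random measure on $(0,\infty)^2$. For a non-negative predictable process $\Lambda$, the set $T_\Lambda$ of offer times consists of those $t$ for which this measure has a point $(t,u)$ with $u\le\Lambda_t$. If $\Lambda$ has locally bounded paths then there are finitely many offers in each bounded interval. The choice of construction is immaterial, see Remark~\ref{rem:conventions}.

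\begin{defn}
A \emph{strategy} is a pair $(\tau,\Lambda)$, where $\Lambda$ is an $I$-valued predictable process and $\tau$ is a stopping time with values in $T_\Lambda\cup\{\infty\}$.
\end{defn}

We read $e^{-\beta\tau}f(X_\tau)$ as zero on $\{\tau=\infty\}$. The value of a strategy, and of the problem, are
\[ J(x;\tau,\Lambda)=\E\left[e^{-\beta\tau}g(X_\tau)-\int_0^\tau e^{-\beta t}C(\Lambda_t)\,dt\right],\qquad H(x)=\sup_{(\tau,\Lambda)}J(x;\tau,\Lambda). \]
By \eqref{eq:dom} below, $J$ is well defined in $[-\infty,\infty)$.

\subsection{Some classical results}

We use three facts. The first is the compensation formula: for every non-negative predictable process $\phi$,
\begin{equation}
\label{eq:comp}
\E\Bigg[\sum_{t\in T_\Lambda}\phi_t\Bigg]=\E\left[\int_0^\infty\phi_t\Lambda_t\,dt\right]\in[0,\infty].
\end{equation}
This is the usual definition of the statement that offers arrive at rate $\Lambda$ (Br\'emaud~\cite[Chapter~II]{Bremaud}). In our construction it is the compensation formula for a Poisson random measure (Jacod and Shiryaev~\cite[Section~II.1]{JS}) with integrand $\phi_t\one_{\{u\le\Lambda_t\}}$.

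The second is that It\^o's formula holds for $f(X)$ whenever $f$ is $C^1$ and $f'$ is locally absolutely continuous, with any version of $f''$ (Revuz and Yor~\cite[Section~VI.1]{RY}).

The third is that, for Borel $f$ of linear growth,
\begin{equation}
\label{eq:dom}
\E\Big[\sup_{t\ge0}e^{-\beta t}|f(X_t)|\Big]<\infty\qquad\text{and}\qquad \lim_{t\uparrow\infty}e^{-\beta t}f(X_t)=0\quad\text{almost surely.}
\end{equation}
Indeed, put $p=1+2(\beta-\mu)/\sigma^2>1$. Then $e^{-\beta t}X_t=x\exp(\sigma W_t-p\sigma^2t/2)$ tends to zero. Its $p$th power is a martingale, so its supremum exceeds $y$ with probability at most $(x/y)^p$.

\section{Heuristics}

An offer at price $x$ allows the agent to exchange $H(x)$ for $g(x)$, and so is worth $z=(g(x)-H(x))_+$. Searching at rate $\lambda$ therefore has a net cost of $C(\lambda)-\lambda z$ per unit time, and the least net cost is
\begin{equation}
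\label{eq:conj}
\tilde C(z)=\inf_{\lambda\in I}\{C(\lambda)-\lambda z\},\qquad z\ge0.
\end{equation}
This suggests that $H$ should satisfy the equation of Hobson and Zeng,
\begin{equation}
\label{eq:ode}
\sL G-\beta G=\tilde C\big((g-G)_+\big)\qquad\text{on }(0,\infty).
\end{equation}
By a \emph{solution} we mean a $C^1$ function $G$, with $G'$ locally absolutely continuous, which satisfies \eqref{eq:ode} almost everywhere. Classical solutions are included.

The same reasoning suggests that the agent can go wrong in just three ways: by using a rate which does not attain \eqref{eq:conj}, by declining an offer when $g>G$, or by accepting one when $g<G$. The proof consists of computing the cost of these mistakes.

\section{Verification}
\label{sec:verification}

In this section we assume that
\begin{equation}
\label{eq:A}
\text{$C$ is lower semi-continuous and, if $I$ is unbounded, $C(\lambda)/\lambda\to\infty$ as $\lambda\uparrow\infty$ in $I$.}
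\end{equation}

\begin{lem}
\label{lem:min}
For each $z\ge0$ there is a least minimiser $\Theta(z)\in I$ in \eqref{eq:conj}. The functions $\tilde C$ and $\Theta$ are finite and monotone on $[0,\infty)$, and hence Borel and locally bounded.
\end{lem}

\begin{proof}
By \eqref{eq:A} the function $\lambda\mapsto C(\lambda)-\lambda z$ has compact sublevel sets, so it has a finite minimum and a least minimiser. Since $I\subseteq[0,\infty)$, $\tilde C$ is non-increasing. At $z$ the rate $\Theta(z)$ does at least as well as $\Theta(z')$, and at $z'$ the reverse holds. Adding these two inequalities gives $(z'-z)(\Theta(z')-\Theta(z))\ge0$.
\end{proof}

\begin{prop}
\label{prop:loss}
Let $G$ be a solution of \eqref{eq:ode} of linear growth, and put $q=(g-G)_+$. For a strategy $(\tau,\Lambda)$ let $\Delta_t=C(\Lambda_t)-\Lambda_tq(X_t)-\tilde C(q(X_t))$, which is non-negative by \eqref{eq:conj}. Then
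\begin{equation}
\label{eq:loss}
G(x)-J(x;\tau,\Lambda)=\E\Bigg[\int_0^\tau e^{-\beta t}\Delta_t\,dt+\sum_{\substack{t\in T_\Lambda\\ t<\tau}}e^{-\beta t}q(X_t)+e^{-\beta\tau}(G-g)_+(X_\tau)\Bigg].
\end{equation}
\end{prop}

\begin{proof}
Let $S=S_n=\tau\wedge n\wedge\inf\{t:|W_t|\ge n\}$. Up to time $S$ the price stays in a fixed compact subset of $(0,\infty)$, on which $G$, $G'$ and $\tilde C(q)$ are bounded. It\^o's formula with \eqref{eq:ode}, and \eqref{eq:comp} with $\phi_t=e^{-\beta t}q(X_t)\one_{\{t\le S\}}$, give respectively
\begin{align*}
\E\big[e^{-\beta S}G(X_S)\big]&=G(x)+\E\left[\int_0^Se^{-\beta t}\tilde C(q(X_t))\,dt\right],\\
\E\Bigg[\sum_{t\in T_\Lambda,\,t\le S}e^{-\beta t}q(X_t)\Bigg]&=\E\left[\int_0^Se^{-\beta t}\Lambda_tq(X_t)\,dt\right].
\end{align*}
The first line is finite and the second is non-negative. Add them, and add $\E\int_0^Se^{-\beta t}\Delta_t\,dt$ to both sides:
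\begin{multline}
\label{eq:sum}
\E\big[e^{-\beta S}G(X_S)\big]+\E\Bigg[\sum_{t\in T_\Lambda,\,t\le S}e^{-\beta t}q(X_t)+\int_0^Se^{-\beta t}\Delta_t\,dt\Bigg]\\
=G(x)+\E\left[\int_0^Se^{-\beta t}C(\Lambda_t)\,dt\right].
\end{multline}
Now $S_n\uparrow\tau$, and on $\{\tau<\infty\}$ we have $S_n=\tau$ for all large $n$. Hence \eqref{eq:sum} holds with $S=\tau$: use \eqref{eq:dom} and dominated convergence for the first expectation, and monotone convergence for the other two, recalling that $C$ is bounded below.

If $\tau$ is finite then it is an offer time, so the sum contains the term $e^{-\beta\tau}q(X_\tau)$. Move this term into the first expectation and use $G+q=g+(G-g)_+$. Subtracting the finite quantity $\E[e^{-\beta\tau}g(X_\tau)]$ from both sides gives \eqref{eq:loss}.
\end{proof}

\begin{thm}
\label{thm:main}
Suppose that \eqref{eq:A} holds and that $G$ is a solution of \eqref{eq:ode} of linear growth. Then $H=G$, and an optimal strategy is
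\[ \Lambda^*_t=\Theta\big((g-G)_+(X_t)\big),\qquad\tau^*=\inf\{t\in T_{\Lambda^*}:g(X_t)>G(X_t)\}. \]
\end{thm}

\begin{proof}
The three terms on the right of \eqref{eq:loss} are non-negative, so $H\le G$. By Lemma~\ref{lem:min}, $\Lambda^*$ is predictable and $I$-valued, with locally bounded paths. Thus $T_{\Lambda^*}$ is locally finite, the infimum defining $\tau^*$ is attained when it is finite, and $(\tau^*,\Lambda^*)$ is a strategy. For this strategy the first term vanishes by the definition of $\Theta$, and the other two by the definition of $\tau^*$. Hence $J(x;\tau^*,\Lambda^*)=G(x)$.
\end{proof}

\begin{cor}
\label{cor:first}
If in addition $0\in I$ and $C$ is smallest at $0$, then $\tau^*$ is the time of the first offer.
\end{cor}

\begin{proof}
Here $\Theta(0)=0$, so under $\Lambda^*$ no offer arrives while $g(X_t)\le G(X_t)$.
\end{proof}

\begin{rem}
Theorem~1 of \cite{HZ} is the case of Theorem~\ref{thm:main} in which $I=[0,\infty)$ and $C$ is increasing, convex and $[0,\infty]$-valued. Then $\Theta$ is the left-continuous inverse of $C'$, and Corollary~\ref{cor:first} gives \cite[Corollary~1]{HZ}. Theorem~2 of \cite{HZ} is the case in which $I$ is a closed interval and $C$ is increasing and real-valued. Both theorems also assume that $g$ is non-negative and increasing and that $G$ is increasing and convex; we have not used these assumptions. Since $J(x;\tau^*,\Lambda^*)$ is finite, the optimal strategy has finite expected cost, and so is integrable in the sense of \cite[Definition~2]{HZ}.
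\end{rem}

\begin{rem}
\label{rem:conventions}
Proposition~\ref{prop:loss} concerns one strategy at a time. It needs only a filtration in which $W$ is a Brownian motion, $\tau$ is a stopping time, and \eqref{eq:comp} holds for those $\phi$ which vanish after $\tau$. The proof of Theorem~\ref{thm:main} is therefore unchanged if rates are merely progressively measurable, if offers are generated by time-changing a Poisson process independent of $W$, or if, as in \cite{HZ}, the agent may not continue beyond an accumulation point of offers.

One might also forbid $\tau=\infty$ on paths with infinitely many offers. Even then $H=G$. For if $T_k$ is the time of the $k$th offer under $\Lambda^*$ (infinite if there is none), then $T_k\uparrow\infty$, and $J(x;\tau^*\wedge T_k,\Lambda^*)\to J(x;\tau^*,\Lambda^*)$ by \eqref{eq:dom} and monotone convergence.
\end{rem}

\subsection{An example}

Dropping the convexity of $G$ does enlarge the scope of the theorem. Take $I=[0,\infty)$ and $C(\lambda)=\lambda^2/2$, so that $\tilde C(z)=-z^2/2$ and $\Theta(z)=z$. Put $\kappa=\beta-\mu/2+\sigma^2/8>0$, and consider the increasing payoff $g(x)=x^{1/2}+\sqrt{2\kappa}\,x^{1/4}$. For $G(x)=x^{1/2}$ both sides of \eqref{eq:ode} equal $-\kappa x^{1/2}$. Hence $H(x)=x^{1/2}$, which is strictly concave. The agent searches at rate $\sqrt{2\kappa}\,X_t^{1/4}$ and takes the first offer.

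\section{Concave cost functions}
\label{sec:concave}

Now let $I=[0,\infty)$ and let $C:I\to[0,\infty)$ be increasing and concave, so that \eqref{eq:A} fails. Put $\delta=C(0)$. As $\lambda\uparrow\infty$ the slope $\epsilon_\lambda=(C(\lambda)-\delta)/\lambda$ decreases to a limit $\epsilon\ge0$, and $\delta+\epsilon\lambda$ is the greatest convex minorant of $C$. For an arbitrary stopping time $\rho$ let
\[ V(x;\rho)=\E\left[e^{-\beta\rho}\{g(X_\rho)-\epsilon\}-\delta\int_0^\rho e^{-\beta t}\,dt\right],\qquad w(x)=\sup_\rho V(x;\rho). \]
Thus $w$ is the value of an unconstrained problem with a fee $\epsilon$ and a running cost $\delta$.

For the call payoff the next result is \cite[Theorem~3]{HZ}. The proof there uses a closed form for $w$, and is written out for $\epsilon\ge\delta/\beta$. With \eqref{eq:comp} we need neither a formula for $w$ nor a division into cases.

\begin{thm}
\label{thm:concave}
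For $C$ as above, and $g$ continuous and of linear growth, $H=w$.
\end{thm}

\begin{proof}
For any strategy, \eqref{eq:comp} with $\phi_t=e^{-\beta t}\one_{\{t\le\tau\}}$ gives
\begin{equation}
\label{eq:fee}
\E\big[e^{-\beta\tau}\big]\le\E\left[\int_0^\tau e^{-\beta t}\Lambda_t\,dt\right],
\end{equation}
with equality if no offer precedes $\tau$. Since $C(\lambda)\ge\delta+\epsilon\lambda$, it follows that $J(x;\tau,\Lambda)\le V(x;\tau)$. Hence $H\le w$.

Conversely, fix a stopping time $\rho$. Let $\Lambda^n_t=n\one_{\{t>\rho\}}$, and let $\tau_n\ge\rho$ be the time of the first offer. Then $C(\Lambda^n_t)=\delta+\epsilon_n\Lambda^n_t$, and equality in \eqref{eq:fee} gives
\[ H(x)\ge J(x;\tau_n,\Lambda^n)=V(x;\tau_n)-(\epsilon_n-\epsilon)\,\E\big[e^{-\beta\tau_n}\big]. \]
Taking $\phi_t=\one_{\{t\le\tau_n\}}$ in \eqref{eq:comp} shows that $n\,\E[\tau_n-\rho;\,\rho<\infty]\le1$, so $\tau_n\to\rho$ in probability. By the continuity of $g$, \eqref{eq:dom} and dominated convergence, $V(x;\tau_n)\to V(x;\rho)$. Since $\epsilon_n\to\epsilon$ we obtain $H(x)\ge V(x;\rho)$, and so $H\ge w$.
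\end{proof}

\section{Conclusion and discussion}

The verification theorem of Hobson and Zeng follows from the identity \eqref{eq:loss}, which is the sum of It\^o's formula and the definition of an arrival rate. The constraint on stopping enters only once, when the accepted offer is recognised as one of the terms in a sum over all offers. The hypothesis \eqref{eq:A} on the cost enters only through Lemma~\ref{lem:min}.

Like the original, Theorem~\ref{thm:main} takes a solution of \eqref{eq:ode} as given, and it shows that at most one solution has linear growth. The identity also describes all optimal strategies. They are those which, almost surely, use a minimising rate at almost every time before the sale, decline no offer with $g>G$, and accept no offer with $g<G$.

\end{document}
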